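\documentclass[a4paper,reqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cX{{\mathcal X}}
\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\fg{{\mathfrak g}}
\newcommand\Dt{\nabla_{\!\theta}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
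\newcommand\nn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Nonlinear Schr\"odinger Equation in a mass conserving white noise heat bath:\\ well-posedness and thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hannani and Olla proposed to thermalize the nonlinear Schr\"odinger equation by letting a space-time white noise, and the matching friction, act on the phase of the field. The resulting equation is singular, quasilinear and degenerate, and they left its meaning open. We solve it on the circle, for every mass sub-critical power and every mass, temperature and coupling. For initial laws with bounded density with respect to the canonical Gibbs measure, there is a global energy solution, unique in law. It is the continuum limit of their lattice dynamics, and it is mixing for the Gibbs measure. In the focusing case it approaches the soliton for large time and low temperature.
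\end{abstract}

\section{Introduction}

We study the nonlinear Schr\"odinger equation on $\bT=\bR/\mathbb Z$,
\begin{equation}\label{NLS}
i\partial_t\psi=-\Delta\psi+\kappa|\psi|^{p-1}\psi,\qquad 1<p<5,\quad \kappa\in\{-1,0,1\},
\end{equation}
whose energy and mass are
\[
\cH=G+V=\frac12\int|\partial_x\psi|^2dx+\frac{\kappa}{p+1}\int|\psi|^{p+1}dx,\qquad \cM=\int|\psi|^2dx .
\]
The canonical Gibbs measure is formally $\nu\propto e^{-\beta\cH}\delta(\cM-m)\,d\psi$. Gibbs measures for \eqref{NLS} were constructed in \cite{LRS}, and their invariance was proved in \cite{Bo}. The flow need not be ergodic: for $p=3$ it is integrable. Hannani and Olla \cite{HO} asked for a heat bath that destroys every conservation law except the mass, and proposed the equation
\begin{equation}\label{spde}
\partial_t\psi=i\Delta\psi-i\kappa|\psi|^{p-1}\psi+i\gamma\,\psi\,\partial_x\mathsf j+i\sqrt{2\gamma\beta^{-1}}\;\psi\circ\dot W,\qquad \mathsf j=\im(\bar\psi\,\partial_x\psi),
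\end{equation}
written here in Stratonovich form. The noise $\dot W$ is real and white in space and time. They did not construct solutions of \eqref{spde}. They studied a lattice version, proved its ergodicity, and showed that its equilibrium concentrates on the soliton when the temperature vanishes fast enough with the mesh.

There are three obstacles to solving \eqref{spde}. First, $\psi$ has Brownian regularity in $x$, so neither $\psi\,\partial_x\mathsf j$ nor $\psi\circ\dot W$ is defined. Second, the friction contains two derivatives and is not a perturbation of the linear part. Third, the dissipation is degenerate in two ways: it does not act on the amplitude, and its strength $\gamma|\psi|^2$ vanishes at the zeros of the field.

In Theorem \ref{main} we prove that \eqref{spde} nevertheless has a unique global energy solution, that the lattice dynamics converges to it, and that it relaxes to $\nu$. In particular $\nu$ is its only absolutely continuous stationary law. Corollary \ref{soliton} gives the convergence to the soliton when the continuum limit is taken first, so that it becomes a statement about \eqref{spde} itself.

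To our knowledge no earlier theory covers \eqref{spde}. Schr\"odinger equations with spatially correlated multiplicative noise go back to \cite{dBD}. Relaxation to a grand canonical measure under additive noise is proved in \cite{CFL}, where a different mass conserving dynamics is also proposed. A noise and a friction of the form \eqref{spde}, with a frequency cutoff and a nonlocal kernel, are used for Bose gases under the name of energy damping \cite{RBB}. The pathwise theories of quasilinear singular equations \cite{GH,BHK,BGN} concern nondegenerate parabolic problems. Energy solutions were introduced in \cite{GoJ,GuJ}, and their uniqueness was proved in \cite{GP1,GP2,GPP} for bilinear perturbations of Ornstein--Uhlenbeck processes. The approach of \cite{GP2,GPP} bounds the antisymmetric part of the generator in terms of the symmetric part. No such bound holds here, since the Dirichlet form vanishes on all functions of $|\psi|$. Degenerate Langevin dynamics in infinite dimensions are treated in \cite{EG}, in a setting where positions and velocities are linear coordinates.

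Existence follows the scheme of \cite{GoJ,GuJ}, and the main work is uniqueness. We reduce it to a chain rule along the linear Schr\"odinger flow for functions that are differentiable only in the direction of the phase. As in the theory of DiPerna and Lions \cite{DL} and its Gaussian versions \cite{AF,DFR}, we regularize with an Ornstein--Uhlenbeck semigroup. Its commutator with the phase derivative is of the size of the displacement times the \emph{full} gradient of the regularized function. The smoothing alone gives a divergent bound for this product. We recover the loss from the dispersion. A wave of high frequency rotates quickly between the amplitude and phase directions, and it leaves quickly the region where $|\psi|$ is small. These facts yield a positive commutator estimate, in the spirit of hypocoercivity \cite{Vi} and of Kato's local smoothing, with a multiplier that depends on the field.

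Sections \ref{sec:dyn} and \ref{sec:main} contain the definitions and the statements. Section \ref{sec:lim} treats the limit points of the lattice dynamics and their relaxation. Sections \ref{sec:reg}--\ref{sec:uniq} prove uniqueness. Static estimates and an observability inequality are collected in the appendices.

\section{Stochastic Dynamics}\label{sec:dyn}

Fix $p,\kappa$ as in \eqref{NLS} and $m,\beta,\gamma>0$. We regard $H=L^2(\bT;\bC)$ as a real Hilbert space, with $\la f,g\ra=\re\int\bar fg$ and norm $\|\cdot\|$. Let $S_m=\{\|\psi\|^2=m\}$, $e_k=e^{2\pi ikx}$, $\lambda_k=4\pi^2k^2$ and $\la k\ra=1+|k|$. We write $\psi=\sum_k\psi_ke_k$ and $\psi^\perp=\psi-\psi_0$, and $\Pi_N$ is the projection on $|k|\le N$. A process at time $t$ is written $\psi(t)$.

Let $\cC$ be the algebra of real smooth functions of finitely many $\psi_k$ whose derivatives have polynomial growth. With $D$ the gradient in $H$, the \emph{phase derivative} is
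\[
\Dt\varphi=\im(\bar\psi\,D\varphi),\qquad X_h\varphi=\la ih\psi,D\varphi\ra=\la h,\Dt\varphi\ra .
\]
Here and below $h$ is a real trigonometric polynomial. Note that $X_h\cC\subset\cC$. The generators of the linear flow $e^{it\Delta}$ and of \eqref{NLS} are
\[
\cA_0\varphi=\la i\Delta\psi,D\varphi\ra,\qquad \cA\varphi=\cA_0\varphi+\la U,\Dt\varphi\ra,\qquad U=-\kappa|\psi|^{p-1}.
\]

We identify a function on the lattice $\bT_n=n^{-1}\mathbb Z/\mathbb Z$ with its trigonometric interpolation with frequencies in $(-n/2,n/2]$. This is an isometry for $\la f,g\ra_n=n^{-1}\re\sum_x\bar f(x)g(x)$. The lattice energy is $\cH_n=G_n+V_n$, where
\[
G_n=\frac12\sum_k\lambda_k^n|\psi_k|^2,\qquad \lambda^n_k=4n^2\sin^2\frac{\pi k}n,\qquad V_n=\frac{\kappa}{(p+1)n}\sum_{x\in\bT_n}|\psi(x)|^{p+1}.
\]
Let $\partial_{\theta(x)}$ generate the rotations of $\psi(x)$, and put $\Dt^n\varphi(x)=n\partial_{\theta(x)}\varphi$. For $\varphi\in\cC$ and $n$ large, this is the restriction of $\Dt\varphi$ to $\bT_n$. The discrete Schr\"odinger equation has generator $\cA^n=\cA_0^n+\la U,\Dt^n\,\cdot\,\ra_n$, where $\cA^n_0$ generates $\psi_k\mapsto e^{-it\lambda_k^n}\psi_k$. The dynamics of \cite{HO} is the diffusion $\psi^n(t)$ on the sphere of mass $m$ generated by
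\begin{equation}\label{Ln}
L_n=\cA^n+n\gamma\beta^{-1}\sum_{x\in\bT_n}e^{\beta\cH_n}\partial_{\theta(x)}e^{-\beta\cH_n}\partial_{\theta(x)} .
\end{equation}
The coupling constant of \cite{HO} is thus $n\gamma$, which is the normalization of a lattice white noise.

We now describe the measures, for $n\le\infty$ at once; the index $n=\infty$ is omitted. Take independent centered Gaussians $\re\psi_k,\im\psi_k$, $k\ne0$, of variance $1/(\beta\lambda_k^n)$. Condition on $\|\psi^\perp\|^2\le m$, and let $\psi_0$ have modulus $(m-\|\psi^\perp\|^2)^{1/2}$ and an independent uniform phase. Call the resulting law $\mu_m^n$, and set
\[
d\nu^n=Z_n^{-1}e^{-\beta V_n}d\mu^n_m .
\]
The uniform measure on a sphere of $\bC^n$ projects to the uniform measure on a ball of $\bC^{n-1}$. Hence, for $n<\infty$, $\nu^n$ is the canonical Gibbs measure of \cite{HO}, which is invariant for $L_n$.

We also use the Gaussian measure $\mu$ on $H$ under which all the $\re\psi_k,\im\psi_k$ are independent with variance $1/\Omega_k$, where $\Omega=\beta(1-\Delta)$. Let $\mu^\perp$ be the law of $\psi^\perp$ under $\mu$. Then $\mu_m$ is $\mu$ conditioned on $\cM=m$, and
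\begin{equation}\label{dom}
\text{under $\mu_m$, the law of $\psi^\perp$ is }\ c\,\mathbf 1_{\{\|\psi^\perp\|^2\le m\}}e^{\beta\|\psi^\perp\|^2/2}\mu^\perp\le C\mu^\perp .
\end{equation}
Both $\mu$ and $\mu_m$ are invariant under $e^{it\Delta}$.

Put $X_h^n=\la h,\Dt^n\,\cdot\,\ra_n$ and $J^n_h=X_h^nG_n$. Since $X_h^nV_n=0$, the adjoint of $X^n_h$ is $X_h^{n*}=-X_h^n+\beta J_h^n$ for both $\mu_m^n$ and $\nu^n$. The symmetric part of $L_n$ is $-\gamma\beta^{-1}\sum_hX_h^{n*}X^n_h$, the sum running over any orthonormal basis of real lattice functions. In the continuum we set
\[
J_h=\lim_{N\to\infty}\int h'\,\im\big(\overline{\Pi_N\psi}\;\partial_x\Pi_N\psi\big)dx,\qquad X_h^*=-X_h+\beta J_h .
\]
The following facts are proved in Appendix \ref{app:static}.

\begin{lemma}\label{static}
Let $q<\infty$ and $a<1/2$. The bounds below are uniform in $n\le\infty$.
\begin{enumerate}
\item[(a)] The density $d\nu^n/d\mu_m^n$ and its inverse are bounded in $L^q(\mu_m^n)$.
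\item[(b)] $\|\psi_k\|_{L^q(\nu^n)}\lesssim\la k\ra^{-1}$, $Z_n\to Z$, and $\nu^n\to\nu$ weakly on $H^a$.
\item[(c)] The limit defining $J_h$ exists in $L^q(\mu)$ and in $L^q(\mu_m)$, and $\|J_h^n-J_h^n\circ\Pi_N\|_{L^q(\nu^n)}\lesssim_hN^{-1/2}$.
\item[(d)] Under $\mu_m$, given $(\psi_k)_{|k|>N}$, the vector $\Pi_N\psi$ has density proportional to $e^{-\beta G}$ on a sphere of $\bC^{2N+1}$. Moreover $\int X_h^*\varphi\,d\mu_m=\int X_h^*\varphi\,d\mu=0$ for $\varphi\in\cC$.
\end{enumerate}
\end{lemma}

\section{Continuum Limit and Main Result}\label{sec:main}

\subsection{Energy solutions}

Let $(h_j)_{j\in\mathbb Z}$ be the real Fourier basis of $L^2(\bT;\bR)$, with $h_j$ of frequency $|j|$. Define on $\cC$
\[
L^N=\cA-\gamma\beta^{-1}\sum_{|j|\le N}X_{h_j}^*X_{h_j}.
\]
We have $\sum_{|j|\le N}h_j^2=2N+1$ and $\sum_{|j|\le N}J_{h_j}h_j=-\Pi_N\partial_x\mathsf j$. So on linear functions $L^N$ gives the drift of \eqref{spde} with a truncated friction and the corresponding It\^o correction. The limit $N\to\infty$ is taken after integration in time. The next definition adapts those of \cite{GoJ,GuJ,GP2}.

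\begin{definition}
A process with paths in $C(\bR_+;H)$ is an \emph{energy solution} of \eqref{spde} if, for some constant $C$, the following hold.
\begin{enumerate}
\item[(E1)] The law of $\psi(t)$ is at most $C\nu$ for every $t$.
\item[(E2)] For every finite family $\varphi_j\in\cC$ and all $t_1<t_2$,
\[
\bE\Big|\int_{t_1}^{t_2}\sum_jX^*_{h_j}\varphi_j(\psi(r))\,dr\Big|^2\le C(t_2-t_1)\sum_j\|\varphi_j\|^2_{L^2(\nu)} .
\]
\item[(E3)] For every $\varphi\in\cC$, the process
$\varphi(\psi(t))-\varphi(\psi(0))-\lim_N\int_0^tL^N\varphi(\psi(r))dr$ is a martingale.
\end{enumerate}
\end{definition}

The limit in (E3) exists in $L^2$ by (E2), because $\sum_j|X_{h_j}\varphi|^2=\|\Dt\varphi\|^2$ is bounded on $S_m$.

\subsection{Well-posedness and thermalization}

\begin{theorem}\label{main}
Let $1<p<5$, $\kappa\in\{-1,0,1\}$ and $m,\beta,\gamma>0$. Let $\rho_0$ be a bounded probability density with respect to $\nu$.
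\begin{enumerate}
\item There is an energy solution with initial law $\rho_0\nu$, and it is unique in law. It is a Markov process on $S_m$, whose semigroup $P_t$ does not depend on $\rho_0$ and preserves $\nu$. On an extension of the probability space there is a cylindrical Wiener process $W$ on $L^2(\bT;\bR)$ such that, against trigonometric polynomials,
\begin{equation}\label{weak}
\begin{split}
\psi(t)=\psi(0)&+\int_0^t\big(i\Delta\psi-i\kappa|\psi|^{p-1}\psi\big)dr+\sqrt{2\gamma\beta^{-1}}\int_0^ti\psi\,dW\\
&+\gamma\lim_{N\to\infty}\int_0^t\big(i\psi\,\Pi_N\partial_x\mathsf j-\beta^{-1}(2N+1)\psi\big)dr .
\end{split}
\end{equation}
\item Suppose that the laws of $\psi^n(0)$ are at most $C\nu^n$ and converge weakly to $\rho_0\nu$. Then the processes generated by \eqref{Ln} converge in law to this solution in $C(\bR_+;H^a)$, for every $a<1/2$.
\item For every probability density $\rho\in L^1(\nu)$ and every bounded measurable $F$,
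\[
\lim_{t\to\infty}\int\rho\,P_tF\,d\nu=\int F\,d\nu .
\]
In particular $\nu$ is the only invariant probability absolutely continuous with respect to $\nu$.
\end{enumerate}
\end{theorem}

Let $\mathcal Q_m$ be the set of minimizers of $\cH$ on $S_m\cap H^1$. For $p=3$ and $\kappa=-1$ it consists of the translates and phase rotations of one soliton \cite[Proposition 3.2]{GLT}.

\begin{corollary}\label{soliton}
For each $\beta$, choose initial laws as in part 2 of Theorem \ref{main}. Then for all $a<1/2$ and $\epsilon>0$,
\[
\lim_{\beta\to\infty}\ \liminf_{t\to\infty}\ \liminf_{n\to\infty}\ \bP\big(\operatorname{dist}_{H^a}(\psi^n(t),\mathcal Q_m)<\epsilon\big)=1 .
\]
\end{corollary}

\begin{rem}
Conditioning the stationary solution on $\psi(0)$ defines the evolution from $\nu$-almost every initial datum. We do not treat initial laws singular with respect to $\nu$, and we prove neither pathwise uniqueness nor a rate of mixing. The restriction $a<1/2$ is necessary, because $\nu(H^{1/2})=0$.
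\end{rem}

\section{Limit Points of the Lattice Dynamics}\label{sec:lim}

\begin{prop}\label{exist}
Under the assumptions of part 2 of Theorem \ref{main}, the processes $\psi^n$ are tight in $C(\bR_+;H^a)$ for all $a<1/2$. Every limit point is an energy solution and satisfies \eqref{weak}.
\end{prop}

\begin{proof}
The law of $\psi^n$ is at most $C$ times the law of the stationary process, so it is enough to prove upper bounds for the latter. Its time reversal is generated by $L_n-2\cA^n$. Subtracting the forward and backward It\^o formulas, we write $\psi^n_k(t_2)-\psi^n_k(t_1)$ as $\int_{t_1}^{t_2}\cA^n\psi_k\,dr$ plus two martingale increments with brackets $O(t_2-t_1)$. By Lemma \ref{static} and \eqref{HY}, $\|\cA^n\psi_k\|_{L^q(\nu^n)}\lesssim\la k\ra$. Together with Lemma \ref{static}(b), this gives
\[
\|\psi^n_k(t_2)-\psi^n_k(t_1)\|_{L^q}\lesssim\min\{|t_2-t_1|^{1/2},\la k\ra^{-1}\}.
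\]
For $0\le a<1/2$ the increments are therefore $O(|t_2-t_1|^{(1-2a)/4})$ in $L^q(\bP;H^a)$. Tightness follows from Kolmogorov's criterion, and (E1) passes to the limit.

We use the following inequality \cite[Lemma 2.4]{KLO}. If $|\int F\varphi\,d\nu^n|^2\le c\int\varphi(-L_n\varphi)d\nu^n$ for all smooth $\varphi$, then the stationary process satisfies $\bE|\int_0^tF(\psi^n(r))dr|^2\le24ct$. For an orthonormal family of lattice functions $h$ it gives
\begin{equation}\label{KV}
\bE\Big|\int_{t_1}^{t_2}\sum_hX_h^{n*}\varphi_h(\psi^n(r))dr\Big|^2\lesssim(t_2-t_1)\sum_h\|\varphi_h\|^2_{L^2(\nu^n)} .
\end{equation}
For fixed $h$, fixed $\varphi\in\cC$ and large $n$ we have $X_h^n\varphi=X_h\varphi$. By Lemma \ref{static}(c) we may replace $J_h^n$ by $J_h^n\circ\Pi_N$ with a uniformly small error, and $J_h^n\circ\Pi_N\to J_h\circ\Pi_N$ uniformly on $S_m$. So \eqref{KV} yields (E2).

Now consider the Dynkin martingale of $\varphi\in\cC$. By \eqref{KV} with $\varphi_h=X_h^n\varphi$, the frequencies above $N$ in the symmetric part of $L_n$ contribute a term with second moment $O(t/N)$. Indeed $D\varphi$ has bounded degree, so the Fourier coefficients of $\Dt^n\varphi$ are $O(\la k\ra^{-1})$ in $L^2(\nu^n)$. The remaining drift converges to $\int_0^tL^N\varphi\,dr$, as above and by \eqref{HY}. The brackets $2\gamma\beta^{-1}\int_0^t\|\Dt^n\varphi\|_n^2dr$ have bounded integrands. Hence the martingales converge, along a subsequence and jointly with $\psi^n$, to a continuous martingale with bracket $2\gamma\beta^{-1}\int_0^t\|\Dt\varphi\|^2dr$. Letting $N\to\infty$ identifies it with the process in (E3).

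For linear $\varphi$ these martingales are the coordinates of an $H^{-1}$-valued martingale with the covariance of $\sqrt{2\gamma\beta^{-1}}\int i\psi\,dW$. The representation theorem \cite[Theorem 8.2]{DZ} gives \eqref{weak}.
\end{proof}

\begin{prop}\label{relax}
Let $\rho_0\in\cC$ be a positive probability density with respect to $\nu$. Start $\psi^n$ from the law proportional to $\rho_0\nu^n$, and let $\rho_t\nu$ be the marginals of a limit point. Then $\rho_t\to1$ weakly-$*$ in $L^\infty(\nu)$ as $t\to\infty$.
\end{prop}

\begin{proof}
The lattice densities $\rho_t^n$ with respect to $\nu^n$ are smooth and uniformly bounded. They solve $\partial_t\rho^n=(L_n-2\cA^n)\rho^n$, so $\int_0^\infty\!\int\|\Dt^n\rho^n_t\|_n^2\,d\nu^ndt\le C$. We integrate against the \emph{free} measure. For $\varphi\in\cC$,
\begin{align*}
\frac d{dt}\int\rho^n_t\varphi\,d\mu_m^n-\int\rho_t^n\cA_0^n\varphi\,d\mu^n_m&=-\int\la\varphi U+\gamma\beta^{-1}\Dt^n\varphi,\Dt^n\rho^n_t\ra_n\,d\mu^n_m,\\
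\int\rho_t^nX_h^{n*}\varphi\,d\mu^n_m&=\int\varphi\,\la h,\Dt^n\rho^n_t\ra_n\,d\mu_m^n .
\end{align*}
By Lemma \ref{static} and \eqref{HY}, the right sides are bounded in $L^2(\bR_+)$ uniformly in $n$. In the limit,
\begin{equation}\label{L2t}
\frac d{dt}\int\rho_t\varphi\,d\mu_m-\int\rho_t\cA_0\varphi\,d\mu_m\in L^2(\bR_+),\qquad\int\rho_tX_h^*\varphi\,d\mu_m\in L^2(\bR_+).
\end{equation}

Let $\bar\rho$ be a weak-$*$ limit of $\rho_{t_l}$ with $t_l\to\infty$. The orbit of a polynomial under the linear flow spans a finite dimensional space, and polynomials are dense in $L^1(\mu_m)$. So the first part of \eqref{L2t} gives $\rho_{t_l+r}\to\bar\rho\circ e^{-ir\Delta}$ for all $r\ge0$. The second part, and continuity in $r$, then give
\begin{equation}\label{conj}
\int\bar\rho\;\big[X_h^*(\varphi\circ e^{-ir\Delta})\big]\circ e^{ir\Delta}\,d\mu_m=0\qquad\text{for all }r\ge0,\ \varphi\in\cC .
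\end{equation}
By linearity we may take $h=e_j$ with $j\neq0$. We have
\[
X_{e_j}=\sum_kX_{k+j,k},\qquad J_{e_j}=\sum_kX_{k+j,k}G,\qquad X_{l,k}=i\big(\psi_k\partial_{\psi_l}-\bar\psi_l\partial_{\bar\psi_k}\big).
\]
Thus \eqref{conj} is a uniformly convergent Fourier series in $r$, and its frequencies $\lambda_{k+j}-\lambda_k=4\pi^2j(2k+j)$ are distinct. Every coefficient vanishes:
\[
\int\bar\rho\,\big(X_{l,k}\varphi-\beta\varphi X_{l,k}G\big)d\mu_m=0\qquad(l\ne k).
\]
Condition on the modes $|k|>N$, with $N\ge1$. By Lemma \ref{static}(d), on almost every sphere $\bar\rho$ is annihilated, as a distribution, by the $X_{l,k}$ with $l\neq k$ and $|l|,|k|\le N$. Their real and imaginary parts generate $\mathfrak{su}(2N+1)$, which acts transitively. So $\bar\rho$ is a function of the modes $|k|>N$, for every $N$. By \eqref{dom} and the zero-one law it is constant, hence equal to $1$.
\end{proof}

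\section{Regularization and Commutator Estimates}\label{sec:reg}

We write $\nn{\cdot}$ for the $L^2(\mu)$ norm of scalar or Hilbert space valued functions. Tensors carry the Hilbert--Schmidt norm. The letter $b$ runs over the real orthonormal basis $\{e_k,ie_k\}$ of $H$. We put $\psi_b=\la\psi,b\ra$, and $\partial_b^*=-\partial_b+\Omega_b\psi_b$ is the adjoint of $\partial_b$ in $L^2(\mu)$. Set
\[
Y=\|\psi\|_{C^{0.49}},\qquad E_\varepsilon=\{|\psi_0|\ge\varepsilon\},\qquad\cK_L=\{|\psi_k|\le L|k|^{-0.99}\text{ for all }k\neq0\}.
\]
The norm $Y$ has all moments under $\mu$ and, by \eqref{dom}, under $\mu_m$.

For integrable $u$ and $\alpha$ we say that $\Dt u=\alpha$ \emph{weakly} if $\int uX_h^*\varphi\,d\mu_m=\int\varphi\la h,\alpha\ra d\mu_m$ for all $h$ and all $\varphi\in\cC$. By Lemma \ref{static}(d) this extends the definition on $\cC$, so $\Dt$ is closable in $L^2(\mu_m)$.

\begin{definition}\label{adm}
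A function $u\in L^\infty(\mu_m)$ is \emph{admissible} if there are $\alpha,\alpha'\in L^2(\mu_m;L^2(\bT;\bR))$ and $f\in L^1(\mu_m)$ such that $\Dt u=\alpha$ weakly,
\begin{equation}\label{eqn}
\int u\,\cA_0\varphi\,d\mu_m=\int\big(f\varphi+\la\alpha',\Dt\varphi\ra\big)d\mu_m\qquad(\varphi\in\cC),
\end{equation}
$u,\alpha,\alpha'$ vanish outside some $E_\varepsilon$, and $f$ vanishes outside some $\cK_L$.
\end{definition}

From now on constants may depend on these data, but not on the parameters $\tau$ and $K$ introduced below. The numerical exponents are not optimized.

\subsection{The smoothing semigroup}

Let $0<\tau\le1$, and always write $s=\sqrt\tau$. Put
\[
\omega_k=1+|k|^{0.95},\qquad c_k=e^{-\tau\omega_k},\qquad\sigma_k^2=(1-c_k^2)/\Omega_k .
\]
Let $C_\tau$ be the Fourier multiplier with symbol $c_k$. Let $\zeta$ be a centered Gaussian field whose coordinates $\zeta_b$ are independent with variance $\sigma_b^2$. Since $\sum_k\omega_k/\Omega_k<\infty$,
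\begin{equation}\label{zeta}
\bE|\zeta(x)|^2=\bE\|\zeta\|^2=2\sum_k\sigma_k^2\lesssim\tau .
\end{equation}
The formula $R_\tau F(\psi)=\bE F(C_\tau\psi+\zeta)$ defines a symmetric Markov semigroup on $L^2(\mu)$. Both $R_\tau$ and $\cA_0$ are diagonal in the basis of complex Hermite polynomials. They commute, and $\cA_0R_\tau$ is bounded because $\lambda_k\lesssim\omega_k^3$. We have $DR_\tau F=C_\tau R_\tau DF$. The identity $\partial_bR_\tau F=c_b\sigma_b^{-2}\bE[\zeta_bF(C_\tau\psi+\zeta)]$ and Bessel's inequality give, pointwise,
\begin{equation}\label{bessel}
\sum_b\frac{\sigma_b^2}{c_b^2}|\partial_bR_\tau F|^2\le R_\tau(F^2),\qquad\text{where}\quad\frac{c_k^2}{\sigma_k^2}\lesssim\min\Big\{\frac{\la k\ra^{1.05}}\tau,\ \tau^{-2.11}\Big\}.
\end{equation}
By Mehler's formula, $R_\tau$ has a continuous symmetric kernel $p_\tau$ with respect to $\mu$, and $\nn{p_\tau(\psi,\cdot)}$ is bounded on bounded subsets of $H$. Also $C_\tau$ maps $H$ into $L^\infty$. Hence, for fixed $\tau$,
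\begin{equation}\label{cont}
\sup_{S_m}\big(|R_\tau F|+\|\Dt R_\tau F\|\big)\le C(\tau)\nn F .
\end{equation}

For $u\in L^1(\mu_m)$ put $R_\tau[u]=\int p_\tau(\cdot,\psi')u(\psi')\mu_m(d\psi')$, so that $R_{\tau'}R_\tau[u]=R_{\tau+\tau'}[u]$. Let $\Psi\sim\mu_m$ be independent of $\zeta$, and let $\Psi_\tau=C_\tau\Psi+\zeta$. Then
\begin{equation}\label{cond}
\Psi_\tau\sim R_\tau[1]\,\mu,\qquad\frac{R_\tau[u]}{R_\tau[1]}(\Psi_\tau)=\bE[u(\Psi)\mid\Psi_\tau].
\end{equation}

\begin{lemma}\label{trace}
Fix $\varepsilon,C_*>0$.
\begin{enumerate}
\item[(a)] We have $R_\tau[\mathbf 1_{E_\varepsilon}]\lesssim s^{-1}$ on $H$ and $R_\tau[1]\lesssim s^{-1}$ on $E_\varepsilon$. Consequently, if $u$ vanishes outside $E_\varepsilon$,
\[
\int_{E_\varepsilon}R_\tau(F^2)\,d\mu_m\lesssim s^{-1}\nn F^2,\qquad\nn{R_\tau[u]}\lesssim s^{-1/2}\|u\|_{L^2(\mu_m)} .
\]
\item[(b)] For small $\tau$, $R_\tau[\mathbf 1_{E_\varepsilon}](\psi)\gtrsim s^{-1}$ whenever $\psi\in E_{2\varepsilon}$, $|\cM(\psi)-m|\le C_*s$ and $\|\psi-C_\tau\psi\|\le s$.
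\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=(C_\tau\psi+\zeta)^\perp$ and $r=(m-\|y\|^2)^{1/2}$. By \eqref{dom} and the product form of $p_\tau$,
\[
R_\tau[u](\psi)=c\,\bE\Big[\mathbf 1_{\{\|y\|^2<m\}}\int_0^{2\pi}u(re^{i\phi}+y)\,\sigma_0^{-2}e^{-|re^{i\phi}-c_0\psi_0|^2/2\sigma_0^2}\,d\phi\Big],
\]
where $c$ does not depend on $\tau$, and $\sigma_0\asymp s$. For $u=1$ the angular integral is comparable to
\[
\sigma_0^{-1}\big(\sigma_0+\sqrt{r|\psi_0|}\big)^{-1}e^{-(r-c_0|\psi_0|)^2/2\sigma_0^2}\lesssim\big(s\max\{r,|\psi_0|\}\big)^{-1}.
\]
This proves the pointwise bounds in (a). The other two follow by duality and Jensen's inequality. In (b), \eqref{zeta} shows that $\|\zeta\|\lesssim s$ with probability at least $1/2$. On that event $r=|\psi_0|+O(s)\ge\varepsilon$, and the angular integral is of order $s^{-1}$.
\end{proof}

Let $u$ be admissible and $v_\tau=R_\tau[u]$. Then $|v_\tau|\lesssim s^{-1}$. By \eqref{bessel}, $v_\tau$ is smooth, and each of its derivatives is bounded by a power of $\tau^{-1}$. In particular
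\begin{equation}\label{crude}
\sup_H\|Dv_\tau\|\lesssim\tau^{-2},\qquad\nn{Dv_\tau}^2\lesssim\tau^{-2.61}.
\end{equation}
The norm $\nn{Dv_\tau}$ is continuous and nonincreasing in $\tau$. By \eqref{eqn},
\begin{equation}\label{dual}
\int F\,\cA_0v_\tau\,d\mu=-\int\big(fR_\tau F+\la\alpha',\Dt R_\tau F\ra\big)d\mu_m .
\end{equation}
This holds first for polynomials $F$, and then for all $F\in L^2(\mu)$ by \eqref{cont}.

\subsection{Commutator with the phase derivative}

\begin{lemma}\label{comm1}
If $F\in C^1(H)$ and $DF$ has polynomial growth, then pointwise
\[
\|\Dt R_\tau F-C_\tau R_\tau\Dt F\|^2\lesssim\tau\,(1+\tau^{0.03}Y^2)\,R_\tau\|DF\|^2 .
\]
\end{lemma}

\begin{proof}
With $\fg=R_\tau DF$, the difference is $\mathcal E_1+\mathcal E_2$, where
\begin{equation}\label{E12}
\mathcal E_1=\im\big(\bar\psi\,C_\tau\fg-C_\tau(\overline{C_\tau\psi}\;\fg)\big),\qquad\mathcal E_2=-C_\tau\im\bE\big[\bar\zeta\,DF(C_\tau\psi+\zeta)\big].
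\end{equation}
The operator $e^\tau C_\tau$ is the convolution with a stable law of index $0.95$, whose moment of order $0.49$ is $c\tau^{0.49/0.95}\lesssim\tau^{0.515}$. So the operator norm of $[\bar\psi,C_\tau]$ and $\|\psi-C_\tau\psi\|_\infty$ are both $O(\tau^{0.515}Y)$, and
\begin{equation}\label{E1}
\|\mathcal E_1\|\lesssim\tau^{0.515}Y\|\fg\| .
\end{equation}
For $\mathcal E_2$, use the Cauchy--Schwarz inequality at each $x$ and \eqref{zeta}.
\end{proof}

We apply this lemma only when $\|DF\|\lesssim\tau^{-C}(1+\|\psi\|)$. After integration against $\mu$ or $\mu_m$, the factor $1+\tau^{0.03}Y^2$ can then be dropped at the cost of an error $O(\tau^\infty)$, smaller than any power of $\tau$.

An admissible function has no full gradient. For such functions we use instead a cancellation in $\mathcal E_2$.

\begin{lemma}\label{comm2}
Let $u$ be admissible. If $\nn{Dv_{\tau'}}\le(\tau/\tau')^{1.4}\,\Gamma$ for all $\tau'\le\tau$, then
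$\nn{\Dt v_\tau}\lesssim s^{-1/2}+s\Gamma$.
\end{lemma}

\begin{proof}
We estimate \eqref{E12} for $F=v_{\tau'}$, uniformly in small $\tau'>0$. For $j\ge0$, let $\pi_j$ be the projection on the modes with $\tau\omega_k\le2^j$, and let $\tau_j=2^{-j-1}\tau$. Then
\[
\pi_j\fg=R_{\tau-\tau_j}C_{\tau_j}^{-1}\pi_jDv_{\tau_j+\tau'},
\]
and $C_{\tau_j}^{-1}\pi_j$ has norm at most $e^{1/2}$. By the assumption and \eqref{crude},
\begin{equation}\label{dyad}
\nn{\pi_j\fg}\lesssim2^{1.4j}\Gamma,\qquad\sup_H\|\pi_j\fg\|\lesssim4^j\tau^{-2}.
\end{equation}

\emph{The term $\mathcal E_1$.} It is linear in $\fg$. Choose $j_0$ with $2^{j_0}\asymp\tau^{-0.005}$. We apply \eqref{E1} to $\pi_{j_0}\fg$ and distinguish whether $Y\le\tau^{-0.005}$ or not. The contribution to $\nn{\mathcal E_1}$ is $O(\tau^{0.503}\Gamma)+O(\tau^\infty)$. For the rest we use $c_kc_l\le c_{k+l}$ and Young's inequality for Fourier coefficients. They bound its contribution to $\|\mathcal E_1\|$ by $C\tau^{-2}Y\|C_{\tau/2}(1-\pi_{j_0})\fg\|$, which is $Y\cdot O(\tau^\infty)$ by \eqref{dyad}.

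\emph{The term $\mathcal E_2$.} Put $F_{l,l'}=R_\tau\partial_{\psi_l}\partial_{\bar\psi_{l'}}F$. Gaussian integration by parts shows that the $k$-th Fourier coefficient of $\mathcal E_2$ is
\[
2i\,c_k\sum_l(\sigma_l^2-\sigma_{l+k}^2)\,F_{l,l+k}.
\]
For $l,l'$ in the range of $\pi_j$, we move $R_{\tau_j}$ inside both derivatives as above, and apply \eqref{bessel} to $R_{\tau-\tau_j}$. The variances at time $\tau-\tau_j$ are at least $\sigma_l^2/2$. So the sum of $\sigma_l^2\nn{F_{l,l'}}^2$ over this range is $O(2^{2.8j}\Gamma^2)$. Since $|F_{l,l'}|=|F_{l',l}|$, summation over $j$ gives
\[
\sum_{l,l'}\frac{\sigma_l^2+\sigma_{l'}^2}{(1+\tau\omega_l+\tau\omega_{l'})^3}\nn{F_{l,l'}}^2\lesssim\Gamma^2 .
\]
By the Cauchy--Schwarz inequality in $l$, the bound $\nn{\mathcal E_2}\lesssim s\Gamma$ follows from
\[
\sup_k\ c_k^2\sum_l\frac{(\sigma_l^2-\sigma_{l+k}^2)^2}{\sigma_l^2+\sigma_{l+k}^2}(1+\tau\omega_l+\tau\omega_{l+k})^3\lesssim\tau .
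\]
To check this, let $N=\tau^{-1/0.95}$. If $|l|\le2|k|+N$, the cubic weight is absorbed by $c_k^2$, and we use \eqref{zeta}. If $|l|>2|k|+N$, then $\sigma_l^2\asymp l^{-2}$ and $|\sigma_l^2-\sigma^2_{l+k}|\lesssim|k||l|^{-3}$. These terms sum to at most a constant times
\[
c_k^2k^2\sum_{|l|>N}l^{-4}(|l|/N)^{2.85}\lesssim c_k^2k^2N^{-3}\lesssim N^{-1}\le\tau .
\]

We have shown that $\nn{\Dt v_{\tau+\tau'}-C_\tau R_\tau\Dt v_{\tau'}}\lesssim s\Gamma+1$. It remains to let $\tau'\to0$. For a polynomial $\varphi\in\cC$, the function $\Xi=X^*_{C_\tau h}R_\tau\varphi$ is a polynomial in $\psi_0,\bar\psi_0$ with coefficients in $L^2(\mu^\perp)$. By \eqref{dom}, $R_{\tau'}\Xi\to\Xi$ in $L^2(\mu_m)$. Therefore
\[
\int\varphi\la h,C_\tau R_\tau\Dt v_{\tau'}\ra d\mu=\int uR_{\tau'}\Xi\,d\mu_m\longrightarrow\int u\,\Xi\,d\mu_m=\int\varphi\la h,C_\tau R_\tau[\alpha]\ra d\mu .
\]
Hence $\nn{\Dt v_\tau-C_\tau R_\tau[\alpha]}\lesssim s\Gamma+1$, and Lemma \ref{trace}(a) concludes the proof.
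\end{proof}

\section{Hypocoercive Estimates}\label{sec:hypo}

The next proposition is the core of the paper. Recall that $\nn{v_\tau}\lesssim s^{-1/2}$. The proposition says that the full gradient costs only one more factor $s^{-1}$, as it would in finite dimension.

\begin{prop}\label{grad}
Given finitely many admissible functions, there is a sequence $\tau\to0$ along which each of them satisfies
\[
s\nn{Dv_\tau}+\nn{\Dt v_\tau}\lesssim s^{-1/2}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: choice of the scale.} Let $\Gamma(\tau)$ be the maximum of $\nn{Dv_\tau}$ over the family. By \eqref{crude}, the continuous function $\tau^{1.4}\Gamma(\tau)$ tends to $0$ at $0$. Maximizing it over intervals $(0,\tau_0]$, we find arbitrarily small $\tau$ such that
\begin{equation}\label{good}
\Gamma(\tau')\le(\tau/\tau')^{1.4}\,\Gamma(\tau)\qquad\text{for all }\tau'\le\tau .
\end{equation}
Fix such a $\tau$, and write $\Gamma=\Gamma(\tau)$ and $\cX=\Gamma+s^{-3/2}$. By Lemma \ref{comm2}, every member of the family satisfies
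\begin{equation}\label{phase}
\nn{\Dt v_\tau}+\nn{\Dt v_{\tau/2}}\lesssim s\cX .
\end{equation}
So it suffices to prove that $\Gamma\lesssim s^{-3/2}$. Take the member for which $g=Dv_\tau$ has norm $\Gamma$.

Let $P=P_K$ be a multiplier with symbol $\phi(k/K)$. Here $\phi$ is smooth, real and even, equals $1$ on $[1,2]$, and is supported in $\{1/2\le|\cdot|\le4\}$. We claim that for $K$ larger than a fixed constant,
\begin{equation}\label{claim}
\nn{Pg}^2\lesssim K^{-0.03}\cX^2\qquad\text{if }\tau K^{0.95}\le4 .
\end{equation}
This is enough. The frequencies with $\tau|k|^{0.95}>4$ contribute at most $e^{-4}\Gamma(\tau/2)^2\le\Gamma^2/4$ to $\nn g^2$. By \eqref{bessel}, those with $|k|\le K_0$ contribute at most $C(K_0)s^{-3}$. Summing \eqref{claim} over dyadic $K\ge K_0$ gives
\[
\Gamma^2\le\Gamma^2/4+C(K_0)s^{-3}+CK_0^{-0.03}\cX^2,
\]
and we take $K_0$ large.

\emph{Step 2: the multiplier.} Fix $K$ as in \eqref{claim}, and set
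\[
T=K^{-1.6},\qquad\delta=K^{-1/3},\qquad\ell=K^{3/4},\qquad\Lambda=K^{0.525}/s .
\]
The restriction on $K$ gives $s\lesssim K^{-0.475}$ and $K\lesssim\Lambda$. Define a regularized direction of the field,
\[
\xi=\frac{\Pi_\ell\psi}{(|\Pi_\ell\psi|^2+\delta^2)^{1/2}},
\]
and symmetric real-linear operators $Q=Q(\psi)$ and $B=B(\psi)$ on $H$ by
\[
\la y,Qy\ra=\|\im(\bar\xi\,Py)\|^2,\qquad B=\int_0^T\Big(1-\frac rT\Big)e^{-ir\Delta}Qe^{ir\Delta}\,dr .
\]
We have $D\cA_0v_\tau=\cA_0g-i\Delta g$. The function $\la g,Bg\ra$ involves finitely many components of $g$, which are bounded and in the domain of $\cA_0$. We expand $\int\cA_0\la g,Bg\ra d\mu=0$ and integrate by parts in $r$:
\begin{equation}\label{ident}
\begin{split}
\int\frac1T\int_0^T\|\im(\bar\xi\,e^{ir\Delta}Pg)\|^2dr\,d\mu
={}&\nn{\im(\bar\xi\,Pg)}^2-\int\la g,(\cA_0B)g\ra d\mu\\
&-2\int\la D\cA_0v_\tau,Bg\ra d\mu .
\end{split}
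\end{equation}

\emph{Step 3: the terms quadratic in $g$.} Let
\begin{equation}\label{GK}
\mathcal G_K=\Big\{Y\le K^{0.01},\ \ \int\frac{\delta^2\,dx}{\delta^2+|\psi|^2}\le K^{-0.62}\Big\}.
\end{equation}
By \eqref{bessel} and Lemma \ref{trace}(a), $\|Pg\|^2\lesssim\Lambda^2R_{\tau/2}(v_{\tau/2}^2)\lesssim K^{1.05}s^{-3}R_\tau[1]$. Then \eqref{cond} and Lemma \ref{small} give
\begin{equation}\label{bad}
\int_{\mathcal G_K^c}(1+Y^2)\|Pg\|^2d\mu\lesssim K^{-1}\cX^2,\qquad\text{and hence}\quad\nn{Y\,Pg}\lesssim K^{0.01}\cX .
\end{equation}
The usual estimates for Fourier sums of a H\"older function give
\begin{equation}\label{four}
\|\psi-\Pi_\ell\psi\|_\infty+\ell^{-1}\|\partial_x\Pi_\ell\psi\|_\infty+\ell^{-2}\|\Delta\Pi_\ell\psi\|_\infty\lesssim\ell^{-0.48}Y=K^{-0.36}Y .
\end{equation}
On $\mathcal G_K$ the right side is at most $K^{-1/60}\delta$. There we get $\int(1-|\xi|^2)dx\lesssim K^{-0.62}=K^{-0.02}\,KT$. Since also $K^2T=K^{0.4}$, Lemma \ref{obs} shows that for large $K$ the left side of \eqref{ident} is at least $\frac14\int_{\mathcal G_K}\|Pg\|^2d\mu$.

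The kernel of $P$ is real, and the norm of $[\bar\xi,P]$ is $O(K^{-1}\|\partial_x\xi\|_\infty)$. Recall that $\Dt v_\tau=\im(\bar\psi g)$. On $\mathcal G_K$, \eqref{four} therefore yields
\[
\|\im(\bar\xi Pg)\|\lesssim\delta^{-1}\|\Dt v_\tau\|+K^{-1/60}\|g\| .
\]
By \eqref{phase}, \eqref{bad} and $s/\delta\lesssim K^{-0.14}$, the first term on the right of \eqref{ident} is $O(K^{-1/30}\cX^2)$. For the second term,
\[
|\la g,(\cA_0B)g\ra|\lesssim T\delta^{-1}\|\Delta\Pi_\ell\psi\|_\infty\|Pg\|^2\lesssim K^{-0.12}Y\|Pg\|^2,
\]
so it is $O(K^{-0.11}\cX^2)$.

\emph{Step 4: the source term.} Let $I$ be the set of basis vectors $b$ of frequency at most $4K$, and let $D_I=(\partial_b)_{b\in I}$. Put
\[
\Phi=Bg,\qquad F=\sum_{b\in I}\partial_b^*\Phi_b,\qquad\varphi=R_\tau F .
\]
The field $\Phi$ has components only in $I$. By \eqref{dual}, the last integral in \eqref{ident} equals $-\int(f\varphi+\la\alpha',\Dt\varphi\ra)d\mu_m$. Thus \eqref{claim} follows once we prove
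\begin{equation}\label{source}
\sup_{\cK_L\cap S_m}|\varphi|\lesssim K^{-0.04}\cX^2,\qquad\Big(\int_{E_\varepsilon}\|\Dt\varphi\|^2d\mu_m\Big)^{1/2}\lesssim K^{-0.06}\cX^2 .
\end{equation}

For the first bound, integration by parts in $\zeta$ gives
\[
\varphi(\psi)=\sum_{b\in I}\bE\Big[\Phi_b(C_\tau\psi+\zeta)\big(c_b\Omega_b\psi_b-c_b^2\sigma_b^{-2}\zeta_b\big)\Big].
\]
By \eqref{bessel}, $\sup\|\Phi\|\lesssim T\Lambda/s$. On $\cK_L\cap S_m$, the vector in parentheses has expected Euclidean norm $O(K^{1.51}+K^{1/2}\Lambda)$. So $|\varphi|\lesssim T\Lambda^2K^{0.51}/s=K^{-0.04}s^{-3}$, as required.

For the second bound we need the derivatives of $\Phi$. The operator $B$ depends on $O(\ell)$ coordinates. Each derivative of $\xi$ in one of them costs $\delta^{-1}$ in the supremum norm, and $\ell^{1/2}/\delta\le K$. Hence
\begin{equation}\label{DB}
\|(D^jB)y\|\lesssim TK^j\|Py\|\qquad(j=0,1,2,\quad y\in H).
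\end{equation}
Next apply \eqref{bessel} to the components of $Dv_{\tau/3}$, once or twice, and use \eqref{good}. This gives
\[
\nn{D_IDv_\tau}+\nn{D_IDv_{\tau/2}}\lesssim\Lambda\Gamma,\qquad\nn{D_I^2Dv_\tau}\lesssim\Lambda^2\Gamma .
\]
The field $\Phi$ involves only $g_I=D_Iv_\tau$, and $K\lesssim\Lambda$. Therefore
\[
\nn\Phi\lesssim T\Gamma,\qquad\nn{D\Phi}\lesssim T\Lambda\Gamma,\qquad\nn{D_ID\Phi}\lesssim T\Lambda^2\Gamma .
\]
We have $DF=\sum_{b\in I}\partial_b^*D\Phi_b+\Omega\Phi$. The standard Gaussian inequality $\nn{\sum_I\partial_b^*y_b}^2\le\sum_I\Omega_b\nn{y_b}^2+\nn{D_Iy}^2$ then yields
\begin{equation}\label{DF}
s\nn{DF}\lesssim sT\Lambda^2\Gamma=s^{-1}K^{-0.55}\Gamma .
\end{equation}

We turn to the phase derivatives, using $\partial_b\Dt-\Dt\partial_b=\im(\bar b\,D\,\cdot\,)$. Write $g_b=e^{-\tau\omega_b/2}R_{\tau/2}\partial_bv_{\tau/2}$ and apply Lemma \ref{comm1}. With \eqref{bessel} and \eqref{phase} we get
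\[
\nn{\Dt g_I}\lesssim\nn{D_IR_{\tau/2}\Dt v_{\tau/2}}+K^{1/2}\nn{Dv_{\tau/2}}+s\nn{D_IDv_{\tau/2}}+O(\tau^\infty)\lesssim K^{0.525}\cX .
\]
By \eqref{DB} and \eqref{bad} it follows that
\[
\nn{\Dt\Phi}\lesssim TK\nn{Y\,Pg}+T\nn{\Dt g_I}\lesssim TK^{1.01}\cX .
\]
The same commutation relation gives
\[
\Dt F=\sum_{b\in I}\partial_b^*\Dt\Phi_b+\sum_{b\in I}\im(\bar b\,D\Phi_b)+\im(\bar\psi\,\Omega\Phi).
\]
The dual form of \eqref{bessel} is $\nn{R_{\tau/2}\sum_I\partial_b^*y_b}\lesssim\Lambda\nn y$. Thus
\begin{equation}\label{aF}
\nn{R_{\tau/2}\Dt F}\lesssim\Lambda\nn{\Dt\Phi}+K^{1/2}\nn{D\Phi}+K^2T\nn{Y\,Pg}\lesssim\Lambda TK^{1.01}\cX=s^{-1}K^{-0.065}\cX .
\end{equation}
Finally, Lemma \ref{comm1}, Jensen's inequality and Lemma \ref{trace}(a) give
\[
\Big(\int_{E_\varepsilon}\|\Dt\varphi\|^2d\mu_m\Big)^{1/2}\lesssim s^{-1/2}\big(\nn{R_{\tau/2}\Dt F}+s\nn{DF}\big)+O(\tau^\infty).
\]
Since $s^{-3/2}\le\cX$, \eqref{DF} and \eqref{aF} prove \eqref{source}.
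\end{proof}

\section{Chain Rule and Uniqueness}\label{sec:uniq}

Formally $\int u\,\cA_0\eta(u)\,d\mu_m=0$ for any function $\eta$. We now justify the choice $\varphi=\eta(u)$ in \eqref{eqn}.

\begin{theorem}\label{chain}
Let $u$ be admissible and let $\eta\in C^\infty(\bR)$ with $\eta(0)=0$. Then
\[
\int\big(f\,\eta(u)+\eta'(u)\la\alpha',\alpha\ra\big)d\mu_m=0 .
\]
\end{theorem}

\begin{proof}
We may assume that $\eta$ has compact support. Choose smooth functions $\chi_1,\chi$ of $|\psi_0|$ with
\[
\mathbf 1_{E_\varepsilon}\le\chi_1\le\mathbf 1_{E_{\varepsilon/2}},\qquad\mathbf 1_{E_{\varepsilon/4}}\le\chi\le\mathbf 1_{E_{\varepsilon/8}} .
\]
The function $\chi$ is admissible, with zero right side in \eqref{eqn}. Let $\tau\to0$ along the sequence that Proposition \ref{grad} provides for $\{u,\chi\}$, and put $v=R_\tau[u]$ and $z=R_\tau[\chi]$. Let $\varpi\in C_c^\infty(\bR)$ have mean $1$ under the standard normal law, and set
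\[
\Theta=\chi_1\,\varpi\Big(\frac{\cM-m}{2s\,\mathfrak q}\Big),\qquad\mathfrak q(\psi)^2=2\sum_k\frac{\omega_k}{\Omega_k}|\psi_k|^2 .
\]
On the support of $\Theta$ we have $\|\psi\|\lesssim1$, $\mathfrak q\asymp1$, $|\cM-m|\lesssim s$ and $\|D\mathfrak q\|_\infty\lesssim1$. Since $\Dt\cM=0$, it follows that $\|\Dt\Theta\|+s\|D\Theta\|\lesssim1$.

By Lemma \ref{trace}(b), there is $c>0$ such that $sz\ge c$ at all points of this support where $\|\psi-C_\tau\psi\|\le s$. Fix a smooth function $\varrho\ge c/2$ with $\varrho(y)=y$ for $y\ge c$, and define
\[
\tilde z=s^{-1}\varrho(sz),\qquad F=\Theta\,\eta(v/\tilde z),\qquad\varphi_\tau=R_\tau F .
\]
The functions $\Theta$ and $\tilde z$ are invariant under the linear flow. If $\tilde\eta'=\eta$, then $F\cA_0v=\cA_0\big(\Theta\tilde z\,\tilde\eta(v/\tilde z)\big)$, which has mean zero. So \eqref{dual} gives
\begin{equation}\label{test}
\int\big(f\varphi_\tau+\la\alpha',\Dt\varphi_\tau\ra\big)d\mu_m=0 .
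\end{equation}

The functions $\varphi_\tau$ are uniformly bounded. We claim that $\Dt\varphi_\tau$ is bounded in $L^2(\mu_m)$. Indeed $\eta(v/\tilde z)$ is a fixed smooth function of the bounded pair $(sv,sz)$, and $R_\tau[1]\lesssim s^{-1}$ on the support of $\Theta$. By Lemma \ref{comm1} and Proposition \ref{grad},
\begin{align*}
\int\|\Dt\varphi_\tau\|^2d\mu_m&\lesssim1+\int\big(\|\Dt F\|^2+s^2\|DF\|^2\big)R_\tau[1]\,d\mu\\
&\lesssim1+s\sum_{y\in\{v,z\}}\big(\nn{\Dt y}^2+s^2\nn{Dy}^2\big)\lesssim1 .
\end{align*}

Next we identify the limit of $\varphi_\tau(\Psi)=\bE[F(\Psi_\tau)\mid\Psi]$. We have $\Psi_\tau\to\Psi$ in probability. Approximating $u$ by continuous functions, we get $\bE[u(\Psi)\mid\Psi_\tau]\to u(\Psi)$ in $L^2$, and likewise for $\chi$. Moreover $\|\psi-C_\tau\psi\|\lesssim\tau^{0.515}Y$, which is $o(s)$ in probability both at $\Psi$ and at $\Psi_\tau$. So, outside an event of vanishing probability, $\Theta(\Psi_\tau)\ne0$ implies $\chi(\Psi)=1$ and $\tilde z(\Psi_\tau)=z(\Psi_\tau)$. By \eqref{cond},
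\[
F(\Psi_\tau)-\Theta(\Psi_\tau)\,\eta(u(\Psi))\to0\quad\text{in probability}.
\]
Also $\cM(\Psi_\tau)-m=2\la\Psi,\zeta\ra+o(s)$ in probability. Given $\Psi$, the variable $\la\Psi,\zeta\ra/s$ is a centered Gaussian whose variance tends to $\mathfrak q(\Psi)^2$. Hence $\bE[\Theta(\Psi_\tau)\mid\Psi]\to\chi_1(\Psi)$, and
\[
\varphi_\tau\to\chi_1\eta(u)=\eta(u)\quad\text{in }L^2(\mu_m).
\]

By \eqref{cont}, each $\varphi_\tau$ lies in the domain of the closure of $(\Dt,\cC)$. So $\eta(u)$ lies in this domain, and $\Dt\varphi_\tau\to\Dt\eta(u)$ weakly in $L^2(\mu_m)$. Taking $\eta$ equal to the identity on the range of $u$, we see that $u$ itself is in the domain. Approximating $u$ by elements of $\cC$ in the graph norm now gives $\Dt\eta(u)=\eta'(u)\alpha$. We conclude by passing to the limit in \eqref{test}.
\end{proof}

\begin{prop}\label{marg}
Two energy solutions with the same initial law have the same marginals at all times.
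\end{prop}

\begin{proof}
Fix $\lambda>0$. Let $w\mu_m$ be the Laplace transform at $\lambda$ of the difference of the marginals. By (E1), $|w|\lesssim e^{-\beta V}$. By (E2),
\[
\Big|\int w\sum_jX_{h_j}^*\varphi_j\,d\mu_m\Big|^2\lesssim\sum_j\|\varphi_j\|_{L^2(\nu)}^2 .
\]
By the Riesz theorem, $w$ has a weak phase derivative, and $e^{\beta V}\Dt w\in L^2(\nu)$. The Laplace transform of (E3) then reads
\begin{equation}\label{res}
\int w\,\cA_0\varphi\,d\mu_m=\int\big(\lambda w\varphi+\la\mathcal Z,\Dt\varphi\ra\big)d\mu_m,\qquad\mathcal Z=\gamma\beta^{-1}\Dt w-wU .
\end{equation}
By Lemma \ref{static}(a), $w$, $\Dt w$ and $\mathcal Z$ belong to $L^{3/2}(\mu_m)$. By the Hausdorff--Young inequality, $V$ and $\|U\|$ are bounded on $\cK_L\cap S_m$. On that set, therefore, $w$ is bounded and $\Dt w,\mathcal Z$ are square integrable.

We localize with cutoffs that are invariant under the linear flow. Let $\vartheta$ be smooth on $\bR_+$, with $\mathbf 1_{[0,1/2]}\le\vartheta\le\mathbf 1_{[0,1]}$, and put
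\[
\chi_L=\prod_{k\ne0}\vartheta\big(|k|^{0.99}|\psi_k|/L\big).
\]
By \eqref{dom}, the $k$-th factor differs from $1$ with probability $O(e^{-cL^2|k|^{0.02}})$, and its phase derivative has norm $O(|k|/L)$. So the finite products converge, together with their phase derivatives, in every $L^q(\mu_m)$. For the same reason $\chi_L\to1$ and $\Dt\chi_L\to0$ in every $L^q(\mu_m)$ as $L\to\infty$.

The law of $|\psi_0|^2=m-\|\psi^\perp\|^2$ has a bounded density. The usual logarithmic cutoffs in the plane thus give smooth functions $\chi^j$ of $|\psi_0|$, with values in $[0,1]$ and vanishing near $\psi_0=0$, such that $\chi^j\to1$ and $\Dt\chi^j\to0$ in $L^2(\mu_m)$.

Let $\chi=\chi^j\chi_L$. We replace $\varphi$ by $\chi\varphi$ in \eqref{res} and in the definition of $\Dt w$, first for finite products. This shows that $u=\chi w$ is admissible, with
\[
\alpha=\chi\Dt w+w\Dt\chi,\qquad\alpha'=\chi\mathcal Z,\qquad f=\lambda u+\la\mathcal Z,\Dt\chi\ra .
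\]
Completing the square gives
\[
\la\alpha',\alpha\ra\ge-\frac\beta{4\gamma}u^2\|U\|^2-|u|\,\|\mathcal Z\|\,\|\Dt\chi\| .
\]
Apply Theorem \ref{chain} with $\eta(y)=y(y^2+\epsilon^2)^{-1/2}$. As $\epsilon\to0$, $y\eta'(y)$ tends to $0$ pointwise and stays bounded. By dominated convergence,
\[
\lambda\int\chi|w|\,d\mu_m\le\int\|\mathcal Z\|\,\|\Dt\chi\|\,d\mu_m .
\]
Letting $j\to\infty$ and then $L\to\infty$ gives $w=0$. This holds for all $\lambda$, and the marginals are weakly continuous in time. So they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist}, applied to the stationary lattice processes, gives a stationary energy solution with marginal $\nu$ that satisfies \eqref{weak}. For this process define $P_tF(\psi(0))=\bE[F(\psi(t))\mid\psi(0)]$. Weighting its law by $\rho_0(\psi(0))$ gives an energy solution with initial law $\rho_0\nu$.

Now take any energy solution, a time $r$, and a bounded variable $\Xi\ge0$ of mean $1$ that is measurable with respect to the path up to time $r$. Under $\Xi\,d\bP$, the shifted process $\psi(r+\cdot)$ again satisfies (E1)--(E3). By Proposition \ref{marg},
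\[
\bE[\Xi\,F(\psi(r+t))]=\bE[\Xi\,P_tF(\psi(r))] .
\]
So every energy solution is Markov with transition operators $P_t$, and its law is determined by its initial law. This proves part 1. Part 2 follows from Proposition \ref{exist}. Proposition \ref{relax} gives part 3 for positive densities in $\cC$, which are dense among the probability densities in $L^1(\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{soliton}]
The set $O=\{\operatorname{dist}_{H^a}(\cdot,\mathcal Q_m)<\epsilon\}$ is open. By parts 2 and 3 of Theorem \ref{main}, the iterated lower limit in $n$ and $t$ is at least $\nu(O)$. We conclude with Lemma \ref{lowT}.
\end{proof}

\begin{appendices}

\section{Some estimates for the canonical measures}\label{app:static}

Let $2\le r\le8$, let $r'$ be the conjugate exponent, and let $0.4\le a<1/2$. The Hausdorff--Young inequality gives, on $\bT$ and uniformly on all $\bT_n$,
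\begin{equation}\label{HY}
\|\psi\|_{L^r}\le\|(\psi_k)\|_{\ell^{r'}}\lesssim\|\psi\|_{H^a}.
\end{equation}
Suppose that lattice configurations $\psi^n$ converge to $\psi$ in $H^a$. Approximating $\psi$ by trigonometric polynomials, we deduce that $V_n(\psi^n)\to V(\psi)$ and $\cA^n\varphi(\psi^n)\to\cA\varphi(\psi)$ for $\varphi\in\cC$.

\begin{proof}[Proof of Lemma \ref{static}]
Build all the Gaussian fields from the same standard normal variables. We have $\lambda_k^n\ge16k^2$ and $\lambda_k^n\to\lambda_k$. So the fields converge almost surely in $H^a$, and the conditioning events have probability bounded below. As the limiting $\|\psi^\perp\|^2$ has a density, $\mu_m^n\to\mu_m$.

For (a) we use a frequency splitting as in \cite{Bo}. Let $r=p+1$ and $\varsigma=1/2-1/r$. On $S_m$,
\[
\|\psi\|_{L^r}\le CN^\varsigma+\|(\psi_k)_{|k|>N}\|_{\ell^{r'}} .
\]
As a function of the normal variables, the last term has mean $O(\beta^{-1/2})$ and Lipschitz constant $O(\beta^{-1/2}N^{\varsigma-1})$. Choose $N$ with $CN^\varsigma=y/2$. Gaussian concentration gives, for $y\ge y_0$,
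\begin{equation}\label{tail}
\mu_m^n(\|\psi\|_{L^{p+1}}>y)\le C\exp(-c\beta y^{2/\varsigma}),
\end{equation}
uniformly in $n$ and in $\beta$ bounded away from $0$. Since $p<5$, we have $2/\varsigma=4(p+1)/(p-1)>p+1$. This proves (a). Part (b) follows by uniform integrability.

For (c), with indices taken modulo $n$,
\[
J^n_{e_j}=\frac i2\sum_k(\lambda^n_{k+j}-\lambda^n_k)\,\bar\psi_{k+j}\psi_k .
\]
The terms without $\psi_0$ are orthogonal under the Gaussian laws and have variance $O_j(k^{-2})$. All $L^q$ norms are equivalent on the second chaos. This gives (c) for the Gaussian measures, hence for $\mu_m^n$, and by (a) for $\nu^n$.

The first claim of (d) follows from the projection property of the uniform measure on a sphere. For $N$ large, $X_h$ acts on $\varphi$ as the rotation field $i\Pi_N(h\Pi_N\psi)$. The derivative of $G\circ\Pi_N$ along this field is $J_h\circ\Pi_N$. We integrate by parts on the spheres and let $N\to\infty$. The same argument applies to $\mu$.
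\end{proof}

\begin{lemma}\label{lowT}
For $a<1/2$ and $\epsilon>0$, $\nu(\operatorname{dist}_{H^a}(\psi,\mathcal Q_m)\ge\epsilon)\to0$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
We may assume $a\ge0.4$. Parametrize $S_m$ by $\psi^\perp$ and the phase of $\psi_0$. Before the conditioning, this pair satisfies the Gaussian large deviation principle in $H^a\times\mathbb S^1$, with speed $\beta$ and rate $G$. The function $V$ is continuous on the closed ball $\|\psi^\perp\|^2\le m$, and \eqref{tail} gives the moment condition of Varadhan's lemma. Scaling $\psi^\perp$ shows that $\cH$ has the same infimum on the open ball as on the closed ball. So for closed $A\subset S_m$,
\[
\limsup_{\beta\to\infty}\beta^{-1}\log\nu(A)\le-\inf_A\cH+\inf_{S_m}\cH .
\]
By the Gagliardo--Nirenberg inequality, the sublevel sets of $\cH$ in $S_m$ are compact in $H^a$. The right side is therefore negative if $A$ does not meet $\mathcal Q_m$.
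\end{proof}

\section{Observability and small values of the field}

\begin{lemma}\label{obs}
Let $\xi:\bT\to\bC$ be measurable with $|\xi|\le1$. Let $y\in H$ have frequencies in $K/2\le|k|\le4K$, and let $0<T\le1/K$. Then, with an absolute constant $C$,
\[
\frac1T\int_0^T\|\im(\bar\xi\,e^{ir\Delta}y)\|^2dr\ge\Big(\frac12-\frac C{K^2T}-\frac C{KT}\int(1-|\xi|^2)dx\Big)\|y\|^2 .
\]
\end{lemma}

\begin{proof}
With $y_r=e^{ir\Delta}y$ we have
\[
2|\im(\bar\xi y_r)|^2=|y_r|^2-(1-|\xi|^2)|y_r|^2-\re(\bar\xi^2y_r^2).
\]
If real frequencies $\varkappa_j$ are separated by at least $d$, then $\int_0^T|\sum_ja_je^{i\varkappa_jr}|^2dr\le(T+2\pi/d)\sum_j|a_j|^2$; see \cite{MV}. The distinct values of $\lambda_k$ that occur here are separated by $cK$. Hence $\sup_x\int_0^T|y_r(x)|^2dr\lesssim K^{-1}\|y\|^2$, which bounds the second term.

For the third term, the function $z\mapsto\int\bar\xi^2(e^{z\Delta}y)^2dx$ is entire, and it is bounded by $e^{-cK^2\re z}\|y\|^2$ when $\re z\ge0$. Its integral over $[0,iT]$ is the difference of its integrals over $\bR_+$ and $iT+\bR_+$. It is therefore $O(K^{-2}\|y\|^2)$.
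\end{proof}

\begin{lemma}\label{small}
All moments of $Y(\Psi_\tau)$ are bounded uniformly in $\tau\le1$. If $\tau K^{0.95}\le4$, the event \eqref{GK} satisfies $\bP(\Psi_\tau\notin\mathcal G_K)\le C_qK^{-q}$ for every $q$.
\end{lemma}

\begin{proof}
By \eqref{dom} and the invariance of $\mu^\perp$ under the semigroup, the law of $\Psi_\tau^\perp$ is at most $C\mu^\perp$. The zero mode of $\Psi_\tau$ has modulus at most $\sqrt m+|\zeta_0|$. This bounds the moments of $Y$. It also shows that this modulus exceeds $\sqrt m+1$ with probability $O(\tau^\infty)=O(K^{-\infty})$.

Under $\mu$, given $\psi(x_1),\dots,\psi(x_j)$, the value $\psi(x)$ is an isotropic planar Gaussian. Its variance is at least $cd$, where $d$ is the distance from $x$ to these points. Indeed the tent function of height $1$ and half-width $d$ at $x$ has squared Cameron--Martin norm $O(1/d)$. The conditional expectation of $|\psi(x)|^{-1.9}$ is thus $O(d^{-0.95})$, which is integrable in $x$. By induction, $\int|\psi|^{-1.9}dx$ has all moments under $\mu$.

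Put $\mathcal O(\psi)=\int\delta^2(\delta^2+|\psi|^2)^{-1}dx\le\delta^{1.9}\int|\psi|^{-1.9}dx$. Since $\delta^{1.9}\le K^{-0.63}$, we obtain $\mu(\mathcal O>K^{-0.62}/3)=O(K^{-\infty})$. Adding to $\psi$ a constant of modulus at most $\delta$ changes $\mathcal O$ by a factor of at most $3$. Under $\mu$, the zero mode is independent of $\psi^\perp$ and has a positive continuous density. Therefore
\[
\mu^\perp\Big(\sup_{|z|\le\sqrt m+1}\mathcal O(z+\psi^\perp)>K^{-0.62}\Big)\lesssim\delta^{-2}\,\mu(\mathcal O>K^{-0.62}/3)=O(K^{-\infty}),
\]
which completes the proof.
\end{proof}

\end{appendices}

\end{document}
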